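\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathcal H}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\res}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bu}{{\bf u}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\be}{{\bf e}}
\newcommand{\bm}{{\bf m}}
\newcommand{\br}{{\bf r}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bphi}{\boldsymbol{\phi}}
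\newcommand{\bSig}{\boldsymbol{\Sigma}}

\begin{document}

\title[Small gap solitons in the cubic Dirac equations]{Asymptotic stability of small gap solitons\\ in the cubic Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic stability of small gap solitons for the one-dimensional Dirac equations with a trapping potential and any gauge-invariant Hamiltonian polynomial nonlinearity, including the cubic ones. The perturbations are smooth and small in $L^2$ with weight $\jb{x}^s$, $s>\frac12$. The radiation decays like $t^{-1/2}$ and has a logarithmic phase correction. The range of $s$ is optimal: the decay estimate fails for $s=\frac12$, and in the standard cubic models asymptotic stability in $L^\infty$ fails for $s<\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

For the one-dimensional nonlinear Schr\"odinger equation with a trapping potential, asymptotic stability of small solitons was proved by Mizumachi \cite{Miz} for quintic and higher powers. The cubic power is long-range and needs other methods. Chen \cite{Chen} treated it for data with weight $\jb{x}$, and obtained sharp decay and modified scattering. Cuccagna and Maeda \cite{CM} proved local convergence in the energy space by virial estimates.

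The theory for the Dirac equations, whose energy is indefinite, is less complete. Pelinovsky and Stefanov \cite{PS} proved that small gap solitons trapped by a potential on the line are asymptotically stable under $H^1$ perturbations, provided that the nonlinearity is at least quintic. The same restriction appears in the work of Comech, Phan and Stefanov \cite{CPS} on the generalized Gross--Neveu model. It excludes the cubic models of Bragg gratings and of field theory. For the cubic Thirring model without a potential, Candy and Lindblad \cite{CL} proved modified scattering of small solutions with weight $\jb{x}^{7/2}$, and inverse scattering describes solutions containing solitons \cite{HLQ}. Decay results based on virial identities are given in \cite{HMM}. We know of no earlier asymptotic stability theorem for gap solitons of a non-integrable cubic Dirac equation on the line.

We shall remove the restriction on the power from \cite{PS} and determine how much localization this costs. Theorem \ref{t:main} gives convergence to a single gap soliton, sharp decay and modified scattering for every weight $\jb{x}^s$ with $s>\frac12$. Theorem \ref{t:sharp} shows that the range of $s$ cannot be enlarged. In particular, the main theorem of \cite{PS} is false as it stands for cubic nonlinearities. We keep the spectral assumptions of \cite{PS}, but require smooth potentials and many derivatives of the data.

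One difficulty has no counterpart in \cite{Chen}. A soliton of frequency $\omega$ couples the frequencies $\la$ and $2\omega-\la$, and one of the points $2\omega\pm1$ lies in the continuous spectrum. The slowly decaying waves at a threshold are therefore emitted again at another frequency, with less localization than they had. For this reason we propagate two weighted estimates. The weaker one holds for all of the radiation. The stronger one holds for the waves that have not come from the soliton, and it controls the local decay. The main point is that the cubic term converts emitted waves into waves of the second kind only with a gain of a power of time.

Several tools are borrowed. The coordinates near zero are those of Gustafson, Nakanishi and Tsai \cite{GNT}. The use of smoothing estimates follows \cite{Miz,PS,Chen}. Lorentz boosts and hyperbolic coordinates go back to Klainerman \cite{Kl} and are used for the Dirac equations in \cite{CL}. The splitting into incoming and outgoing waves is in the spirit of Enss \cite{Enss}, and the asymptotic equation is derived by the wave packet testing of Ifrim and Tataru \cite{IT}. The condition $s>\frac12$ is familiar from the work of Hayashi and Naumkin \cite{HN} on the Schr\"odinger equation without a potential. The counterexample is constructed backward in time, as for the fast multi-solitons of C\^ote and Le Coz \cite{CLC}.

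The paper is arranged as follows. Sections 2 and 3 describe the equations and their small solitons. Section 4 derives the modulation equations and states the results. Sections 5 and 6 contain the spectral theory and the linear estimates. Section 7 is devoted to the cubic term. The main theorem is proved in Section 8 and its optimality in Section 9.

We close with the notation. We write $\jb{x}=(1+x^2)^{1/2}$, $\|\cdot\|=\|\cdot\|_{L^2(\R)}$, and
$$
\|\bff\|_{n,s}=\|\bff\|_{H^n}+\|\jb{x}^s\bff\|,\qquad \jb{\bff,{\bf g}}=\int_\R\bar\bff\cdot{\bf g}\,dx,\qquad (\bff,{\bf g})={\rm Re}\jb{\bff,{\bf g}}.
$$
The Pauli matrices are $\sigma_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\sigma_3=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$. We fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\chi_1(\xi)=(\chi(\xi)-\chi(2\xi))1_{\xi>0}$. The number $\alpha$ is a large absolute constant. Positive constants $c,C$ may change from line to line, and those denoted by $C$ in exponents are absolute.

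\section{The nonlinear Dirac equations}

We study the equations
\begin{equation}\label{e:nld}
i\p_t\bu=\ch\bu+\bN(\bu),\qquad \bu=\begin{bmatrix}u\\v\end{bmatrix},\qquad \bN=\nabla_{\bar\bu}W,
\end{equation}
where
$$
\ch=D+V,\qquad D=-i\sigma_3\p_x-\sigma_1,\qquad V=\beta(x)+\gamma(x)\sigma_1 .
$$

\begin{assumption}\label{a:1}
The functions $\beta,\gamma$ are real and smooth, and each of their derivatives is $O(e^{-c|x|})$. The operator $\ch$ has exactly one eigenvalue $\omega_0$ in $(-1,1)$. The equations $\ch\bu=\pm\bu$ have no nonzero bounded solutions.
\end{assumption}

\begin{assumption}\label{a:2}
$W$ is a real-valued polynomial in $u,v,\bar u,\bar v$ without terms of degree less than four, and $W(e^{i\theta}\bu)=W(\bu)$ for $\theta\in\R$.
\end{assumption}

Let $W_4$ be the quartic part of $W$ and $\bN_3=\nabla_{\bar\bu}W_4$. The Bragg grating, Gross--Neveu and Thirring models correspond to nonzero real multiples of
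\begin{equation}\label{e:models}
|u|^4+4|u|^2|v|^2+|v|^4,\qquad (\bar uv+u\bar v)^2,\qquad |u|^2|v|^2 .
\end{equation}
The eigenvalue $\omega_0$ is simple. We denote its normalized eigenfunction by $\bphi$, and the projection onto $\bphi^\perp$ by $P_c$.

A contraction argument gives local solutions that are continuous in the norm $\|\cdot\|_{n,s}$, for $n\ge1$ and $0\le s\le1$. They continue as long as the $H^n$ norm is bounded. Gauge invariance gives ${\rm Im}(\bar\bu\cdot\bN(\bu))=0$, so $\|\bu(t)\|$ is conserved.

\section{Stationary small gap solitons}

The following is the bifurcation result of \cite{PS}, in the parametrization of \cite{GNT}.

\begin{proposition}\label{p:sol}
Fix $j\ge1$. For small $z\in\C$ there are $\bU[z]=z(\bphi+{\bf q}(|z|^2))$ and $E(z)=\omega_0+O(|z|^2)\in\R$ such that
\begin{equation}\label{e:stat}
\ch\bU+\bN(\bU)=E\bU .
\end{equation}
Both ${\bf q}\in e^{-c\jb{x}}H^j$ and $E$ are smooth functions of $|z|^2$, and ${\bf q}(0)=0$.
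\end{proposition}

\begin{proof}
After division by $z$, equation \eqref{e:stat} depends polynomially on $|z|^2$. The operator $(\ch-\omega_0)^{-1}P_c$ maps $e^{-c\jb{x}}H^{j-1}$ to $e^{-c\jb{x}}H^j$ for small $c$. By the implicit function theorem we can therefore solve, for ${\bf q}\perp\bphi$ and $E\in\R$, the $P_c$ component of the equation and the real part of its $\bphi$ component. Then $(\ch-E)\bU+\bN(\bU)=i\vartheta z\bphi$ with $\vartheta$ real. The inner product of the left side with $\bU$ is real, so $\vartheta=0$.
\end{proof}

Thus $\bU[e^{-iE(z)t}z]$ solves \eqref{e:nld}. We write $\p_1,\p_2$ for the derivatives in ${\rm Re}\,z$ and ${\rm Im}\,z$, and $d\bU$ for the real differential. Note that $d\bU(iz)=i\bU$.

\section{Projections and modulation equations}

If $\|\bu\|$ is small, the implicit function theorem gives a unique small $z$ such that
\begin{equation}\label{e:dec}
\bu=\bU[z]+\bY,\qquad (i\bY,\p_1\bU)=(i\bY,\p_2\bU)=0 .
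\end{equation}
These conditions imply
\begin{equation}\label{e:P0}
(\bY,\bU)=0,\qquad |\jb{\bphi,\bY}|\lesssim|z|^2\|\jb{x}^{-\alpha}\bY\| .
\end{equation}
Hence $\bY$ and $P_c\bY$ are comparable in the norms used below. With $w=\dot z+iEz$, equation \eqref{e:nld} becomes
\begin{equation}\label{e:Y}
(i\p_t-\ch)\bY=\bN(\bY)+\bF_0,\qquad \bF_0=\bN(\bU+\bY)-\bN(\bU)-\bN(\bY)-i\,d\bU(w).
\end{equation}

\begin{proposition}\label{p:mod}
Fix $j\geq0$. If $|z|+\|\bY\|+\|\bY\|_{L^\infty}$ is small, then
\begin{equation}\label{e:mod}
|w|\lesssim\|\jb{x}^{-\alpha}\bY\|^2,\qquad \|e^{c\jb{x}}\bF_0\|_{H^j}\lesssim(|z|+\|\bY\|_{L^\infty})\|\jb{x}^{-\alpha}\bY\|_{H^j}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $\ch+\bN'(\bU)$ is symmetric for $(\cdot,\cdot)$. By \eqref{e:stat} it maps $\p_l\bU$ to $E\p_l\bU+(\p_lE)\bU$. Differentiating $d\bU(iz)=i\bU$ gives $(i\bY,d\p_l\bU(iz))=(\bY,\p_l\bU)$. The terms linear in $\bY$ therefore cancel when \eqref{e:dec} is differentiated in time, and
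$$
(i\,d\bU(w),\p_l\bU)-(i\bY,d\p_l\bU(w))=(\bN(\bU+\bY)-\bN(\bU)-\bN'(\bU)\bY,\p_l\bU).
$$
The left side is an invertible function of $w$, and the right side is $O((|z|+\|\bY\|_{L^\infty})\|\jb{x}^{-\alpha}\bY\|^2)$. Every term of $\bF_0$ other than $d\bU(w)$ contains a factor $\bU$ and a factor $\bY$. The second bound follows from the tame product estimate on unit intervals.
\end{proof}

To describe the radiation, let $\iota\in\{+,-\}$ and
$$
\be_\iota(y)=\begin{bmatrix}e^{y/2}\\-\iota e^{-y/2}\end{bmatrix},\qquad
W_{\rm av}(y,g)=\frac1{2\pi}\int_0^{2\pi}W_4\big(e^{-i\theta}g_+\be_+(y)+e^{i\theta}g_-\be_-(y)\big)d\theta
$$
for $g=(g_+,g_-)\in\C^2$. The average is invariant under separate rotations of $g_+$ and $g_-$, so it is a real quadratic form in $|g_+|^2,|g_-|^2$. We define $\Gamma_\iota$ by $\p_{\bar g_\iota}W_{\rm av}=4\Gamma_\iota(y,g)g_\iota$. It is a real linear combination of $|g_+|^2$ and $|g_-|^2$, with coefficients $O(\cosh^2y)$.

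\begin{theorem}\label{t:main}
Let Assumptions \ref{a:1} and \ref{a:2} hold and let $s>\frac12$. There are $n\in\mathbb N$ and $\ve_0,c,C>0$ with the following property. If
$$
|z_0|\le\ve_0,\qquad \ve:=\|\bu(0)-\bU[z_0]\|_{n,s}\le\ve_0,
$$
then the solution of \eqref{e:nld} exists for all $t\ge0$, and its decomposition \eqref{e:dec} satisfies:
\begin{itemize}
\item[(i)] $\|\bY(t)\|_{L^\infty}\le C\ve\jb{t}^{-1/2}$ and $\|\jb{t}^{1/2+c}\jb{x}^{-\alpha}\bY\|_{L^2_{t,x}}\le C\ve$.
\item[(ii)] There is $z_\infty$ with $|z_\infty-z_0|\le C\ve$ and $|z(t)-e^{-iE(z_\infty)t}z_\infty|\le C\ve^2\jb{t}^{-c}$.
\item[(iii)] There is a continuous $A:\R\to\C^2$ with $|A(y)|\le C\ve\cosh^{-2}y$ such that, uniformly for $x\in\R$ and $t\ge1$,
$$
\bY(t,x)=\frac{1_{|x|<t}}{\sqrt{2\rho}}\sum_{\iota}e^{-i\iota(\rho+\pi/4)-i\Gamma_\iota(y,A(y))\log t}A_\iota(y)\be_\iota(y)+O(\ve t^{-1/2-c}),
$$
where $(t,x)=\rho(\cosh y,\sinh y)$. Moreover, $\|\bu(0)\|^2=\|\bU[z_\infty]\|^2+\|A\|^2$.
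\end{itemize}
\end{theorem}

By (iii), the rate $t^{-1/2}$ is sharp whenever $A\neq0$. The next result shows that the condition on $s$ is sharp, however many derivatives are allowed.

\begin{theorem}\label{t:sharp}
Let Assumptions \ref{a:1} and \ref{a:2} hold with $W=W_4$, and let $n\ge1$.
\begin{itemize}
\item[(a)] Suppose that $W(1,1)>0$ or $W(1,-1)<0$, and let $0\le s<\frac12$. For every sufficiently small $z_0$ and every $\ve>0$ there is a solution on $t\geq 0$ with
$$
\|\bu(0)-\bU[z_0]\|_{n,s}\le\ve,\qquad \liminf_{t\to\infty}\ \inf_z\|\bu(t)-\bU[z]\|_{L^\infty}>0 .
$$
\item[(b)] There are no $\ve_0,C>0$ such that all solutions with $\ve=\|\bu(0)\|_{n,1/2}\le\ve_0$ satisfy $|\bu(t,x)|\le C\ve t^{-1/2}$ for $t\ge1$ and $x\ge t/2$. In particular, Theorem \ref{t:main} fails for $s=\frac12$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition in (a) holds for every nonzero real multiple of each function in \eqref{e:models}. The case $n=1$, $s=0$ shows that the conclusion $\|\bY(t)\|_{L^\infty}\to0$ of \cite[Theorem 1]{PS} does not extend to cubic terms. Whether $\bY$ tends to zero locally for all small $H^1$ data is not decided here. We have not tried to minimize $n$, which grows as $s\downarrow\frac12$.
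\end{remark}

\section{Spectral theory for operator $\ch$}

Let $\res(\la)$, $\la\in\R$, be the boundary value of $(\ch-\la)^{-1}$ from the upper half-plane. Let $k=\sqrt{\la^2-1}$ be the boundary value of the branch with ${\rm Im}\,k\ge0$, and put $\varpi(\la)=1+|k|^{-1}$. We need one derivative of the resolvent kernel constructed in \cite[Section 6]{PS}.

\begin{proposition}\label{p:res}
For $\la$ outside any fixed neighborhood of $\omega_0$, the kernel of $\res(\la)$ equals $e^{ik|x-y|}r(\la;x,y)$, where
$$
r(\la;x,y)=r_\pm(\la;x)+\tilde r(\la;x,y)\quad\text{for }\pm(y-x)>0,
$$
$$
|r_\pm|+\varpi^{-1}|\p_\la r_\pm|\lesssim\jb{x}^C,\qquad |\tilde r|+\varpi^{-1}|\p_\la\tilde r|\lesssim\jb{x}^C\jb{y}^{-10}.
$$
\end{proposition}

\begin{proof}
The Jost solutions are $e^{\pm ikx}\bm_\pm(x)$, where $\bm_\pm\to\bm_\pm^\infty$ as $x\to\pm\infty$. Here $\bm_+^\infty=(1,k-\la)^T$, $\bm_-^\infty=(k-\la,1)^T$ and $|k-\la|\le1$. We have
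$$
\bm_+(x)=\bm_+^\infty+i\int_x^\infty\Big(\frac{1+e^{2ik(y-x)}}2+\sigma_3(\la+\sigma_1)\frac{1-e^{2ik(y-x)}}{2k}\Big)\sigma_3V(y)\bm_+(y)\,dy,
$$
and a similar equation for $\bm_-$. Uniformly in $\la$, the matrix in parentheses is $O(\jb{x-y})$ and its $\la$-derivative is $O(\varpi\jb{x-y}^2)$. Volterra iteration shows that $\bm_\pm-\bm_\pm^\infty$ is $O(e^{-c|x|})$ for $\pm x\ge0$ and $O(\jb{x}^C)$ for all $x$. The same bounds, multiplied by $\varpi$, hold for its $\la$-derivative.

The Wronskian $\Delta=\det(\bm_+,\bm_-)$ is independent of $x$. For $|\la|>1$ the flux $|u|^2-|v|^2$ is also constant, and it equals $\pm(1-(k-\la)^2)$ on the two Jost solutions. Their Gram determinant for the form $\sigma_3$ then gives $|\Delta|\ge1-(k-\la)^2$. By Assumption \ref{a:1}, $\Delta$ vanishes in $[-1,1]$ only at $\omega_0$. So $|\Delta|\gtrsim1$ away from $\omega_0$. Up to a constant factor, $r=\Delta^{-1}\bm_\mp(x)\bm_\pm(y)^T\sigma_1$ for $\pm(y-x)>0$. We obtain $r_\pm$ by replacing $\bm_\pm(y)$ with $\bm_\pm^\infty$.
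\end{proof}

Near $\omega_0$ the operator $\res(\la)P_c$ is analytic in $\la$, as a map from $L^1$ or $L^2$ to $L^2$. Elsewhere it differs from $\res(\la)$ by $(\omega_0-\la)^{-1}\bphi\jb{\bphi,\cdot}$. Hence $\jb{x}^{-\alpha}\res(\la)P_c\jb{x}^{-\alpha}$ is bounded on $L^2$ uniformly in $\la\in\R$.

\section{Linear estimates}

\subsection{Estimates for the operator $\ch$}

By Kato's theory \cite{Kato}, the last bound implies the smoothing estimates for $e^{-it\ch}P_c$; see also \cite[Lemma 3]{PS}. Commuting with powers of $\ch$, we obtain for each $j\geq0$ and in either time direction
\begin{equation}\label{e:kato}
\|P_c\bY\|_{L^\infty_tH^j}+\|\jb{x}^{-\alpha}P_c\bY\|_{L^2_tH^j}\lesssim\|\bY(0)\|_{H^j}+\|\jb{x}^\alpha\bF_1\|_{L^2_tH^j}+\|\bF_2\|_{L^1_tH^j}
\end{equation}
if $(i\p_t-\ch)\bY=\bF_1+\bF_2$. We also need estimates with a weight in time. Put
$$
\|\bY\|_{LE}=\|\jb{t}^\sigma\jb{x}^{-\alpha}\bY\|_{L^2(t\ge0,\,x\in\R)},\qquad \cg[\bF](t)=-i\int_0^te^{-i(t-t')\ch}P_c\bF(t')\,dt' .
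$$

\begin{lemma}\label{l:LE}
Let $\frac12<\sigma<1$ and $s>2\sigma-\frac12$. Then
\begin{align}
\|\cg[\bF]\|_{LE}&\lesssim\int_\R\|(\jb{t}+y^2)^\sigma\bF(t,y)\|_{L^2_t}\,dy,\label{e:LE1}\\
\|e^{-it\ch}P_c\bff\|_{LE}&\lesssim\|\jb{x}^s\bff\|.\label{e:LE2}
\end{align}
\end{lemma}

\begin{proof}
The Fourier transform in time turns $\cg$ into multiplication by $-\res(\la)P_c$, and $\jb{t}^{-\sigma}L^2_t$ into $H^\sigma_\la$. We estimate $H^\sigma$ norms through the differences $\delta_hf=f(\cdot+h)-f$, $h>0$. Let $d$ be the distance from $\la$ to $\{\pm1\}$.

For \eqref{e:LE1}, fix $y$. The $L^2_x$-valued multiplier $m(\la)=\jb{x}^{-\alpha}(\res(\la)P_c)(x,y)$ satisfies $\|m\|\lesssim1$ and $\|m'\|\lesssim\jb{y}\varpi$. Hence $\|\delta_hm\|\lesssim\jb{y}h(1+(d+h)^{-1/2})$. Let $\varphi(t)$ be supported in $[0,2S]$, with $S\ge\jb{y}^2$ and $\|\varphi\|=1$. Since $|\hat\varphi|\lesssim S^{1/2}$, for $h\le1/S$ we have
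$$
\|\delta_h(m\hat\varphi)\|_{L^2_{\la,x}}^2\lesssim h^2S^2+\jb{y}^2h^2\int|\hat\varphi|^2\Big(1+\frac1{d+h}\Big)d\la\lesssim h^2S^2\log\frac2{hS}.
$$
Thus $\|m\hat\varphi\|_{H^{\sigma'}}\lesssim S^{\sigma'}$ for every $\sigma'<1$. Split $\bF(\cdot,y)$ into the part $t\le\jb{y}^2$ and dyadic parts $t\sim S\geq\jb y^2$. By causality, the part $S$ contributes only at times $T\gtrsim S$, and there with the factor $(S/T)^{\sigma'}$. Schur's test with $\sigma'>\sigma$ and integration in $y$ give \eqref{e:LE1}.

For \eqref{e:LE2} we must bound $\jb{x}^{-\alpha}\res(\la)P_c\bff$ in $H^\sigma_\la L^2_x$. A neighborhood of $\omega_0$ and the rank-one term cause no difficulty. For $|\la|\ge2$, write $\res=\res_0-\res V\res_0$, where $\res_0$ is the free resolvent. Plancherel's theorem and interpolation give $\|(\res_0\bff)(y)\|_{H^\sigma_\la}\lesssim\jb{y}^\sigma\|\jb{x}^\sigma\bff\|$ in this range, and the kernel of $\res$ is a Lipschitz multiplier there.

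For $|\la|\le3$, bounded functions with derivative $O(\varpi)$ belong to $H^\sigma$, which is an algebra. By Proposition \ref{p:res} and a dyadic decomposition, it remains to show that
$$
J(\la)=\int_0^Xe^{ikr}f(r)\,dr\quad\text{satisfies}\quad\|J\|_{H^\sigma(-3,3)}\lesssim X^{2\sigma-1/2}\quad\text{if }\|f\|=1,\ X\ge1 .
$$
On each side of a threshold use the variable $q=|k|$, for which $|d\la|\sim q\,dq$. The Fourier and Laplace transforms are bounded on $L^2$, so
$$
\|J\|_{L^2_q}\lesssim1,\qquad\|\p_qJ\|_{L^2_q}\lesssim X,\qquad|\p_qJ|\lesssim X^{3/2}.
$$
For $h\ge X^{-2}$ we use the first bound on $q\lesssim hX$ and the second one elsewhere, and get $\|\delta_hJ\|^2\lesssim hX$. For $h\le X^{-2}$ we use the third bound on $q\lesssim1/X$ and the second one elsewhere, and get $\|\delta_hJ\|^2\lesssim h^2X^3\log(2/(hX^2))$. Integration against $h^{-1-2\sigma}dh$ yields $X^{4\sigma-1}$. Away from the thresholds the norm is $O(X^\sigma)$, which is smaller.
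\end{proof}

\subsection{Free waves}

From now on the parameters are fixed as follows. Given $s>\frac12$, choose $0<a\le10^{-3}$ with $\frac12+3a\le s$. Then choose $\ka>0$ with $\ka/a^2$ smaller than a suitable absolute constant, and an integer $n\ge100/\ka$. Put
\begin{equation}\label{e:par}
\sigma=\tfrac12+a,\quad\tau=\sigma-2\ka,\quad b=0.99a,\quad s_0=\tfrac12+3a,\quad s_1=\tfrac12+2.5a,\quad s_2=\tfrac12+2.02a .
\end{equation}

We parametrize free waves by their rapidity $y$. For a \emph{profile} $g=(g_+,g_-)\in L^2(\R_y)$, let
$$
\ce(t)g(x)=\frac1{\sqrt{4\pi}}\sum_\iota\int e^{-i\iota\Phi}\be_\iota(y)g_\iota(y)\,dy,\qquad\Phi=t\cosh y-x\sinh y .
$$
The map $\ce(t)=e^{-itD}\ce(0)$ is unitary, and $\|\ce(t)g\|_{H^j}\sim\|\cosh^jy\,g\|$. With $Z=t\p_x+x\p_t$ we have $Z\Phi=-\p_y\Phi$ and $\be_\iota'=\frac12\sigma_3\be_\iota$. For a fixed profile $g$ and a function $\bG(t,x)$ this gives
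\begin{equation}\label{e:boost}
(Z-\tfrac12\sigma_3)\ce g=\ce\p_yg,\qquad \p_y\ce^*\bG=\ce^*(Z+\tfrac12\sigma_3)\bG-\p_t(\ce^*x\bG).
\end{equation}
The last expression equals $\ce^*(t\p_x-iDx+\frac12\sigma_3)\bG$. By iteration and interpolation, if $\bG$ is supported in $|x|\lesssim X$ and $\jb{t}\lesssim X$, then
\begin{equation}\label{e:triv}
\|\ce(t)^*\bG\|_{H^r}\lesssim X^r\|\bG\|_{H^{\lceil r\rceil}},\qquad0\le r\le n .
\end{equation}
An integration by parts and interpolation also give
\begin{equation}\label{e:wt}
\|\jb{x}^r\ce(0)g\|\lesssim\|g\|_{H^r},\qquad0\le r\le1 .
\end{equation}

Write $g_\iota(y)=\int e^{-i\iota\xi y}\hat g_\iota(\xi)\,d\xi$, and call the support of $\hat g$ the \emph{spectrum} of $g$. The phase $\Phi+\xi y$ is stationary where
\begin{equation}\label{e:xi}
\xi=x\cosh y-t\sinh y .
\end{equation}
Thus $\xi/\cosh y$ is the initial position of a wave with velocity $\tanh y$. For $R\ge1$, let $M_R$ and $T_R$ be the multipliers $\chi(\xi/R)$ and $\chi_1(\xi/R)$, with their convolution kernels multiplied by $\chi(2y)$. This truncation changes the symbols by $O(R^{-j}\jb{\xi}^{-j})$ for every $j$. It makes $M_R$ and $T_R$ uniformly bounded on spaces with weights $\cosh^jy$. Note that $T_R$ selects only positive $\xi$. We use the norms
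$$
\|g\|_B=\|g\|+\sup_{R\ge1}R^\tau\|(1-M_R)g\|,\qquad\|g\|_*=\|\cosh^{m_0}y\,g\|_{H^{1/2+b}},
$$
where $m_0\geq3$ is the absolute constant of Lemma \ref{l:asym}. The first is the norm of the Besov space $B^\tau_{2,\infty}$. The second controls the H\"older norm $C^b$ of $\cosh^{m_0}y\,g$. Interpolation on unit intervals gives
\begin{equation}\label{e:interp}
\|g\|_*\lesssim\|g\|_B+\|\cosh^ny\,g\| .
\end{equation}

\begin{lemma}\label{l:asym}
If $m_0$ is large enough, then for $t\ge1$ and $(t,x)=\rho(\cosh y,\sinh y)$,
$$
\ce(t)g(x)=\frac{1_{|x|<t}}{\sqrt{2\rho}}\sum_\iota e^{-i\iota(\rho+\pi/4)}g_\iota(y)\be_\iota(y)+O(t^{-1/2-b/2}\|g\|_*).
$$
The main term is $O(t^{-1/2}\cosh y\,|g(y)|)$.
\end{lemma}

\begin{proof}
We may assume that $g$ has one component and is supported in a unit interval on which $\cosh y\sim K$, and we may lose a fixed power of $K$. Then $\ce(t)g$ is the convolution of $\bff=\ce(0)g$ with
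$$
k_t(x)=\frac1{2\pi}\int e^{ikx-i\iota t\jb{k}}\psi(k)\,dk,
$$
where $\psi$ is a cutoff to $|k|\lesssim K$. We have $|k_t|\lesssim K^Ct^{-1/2}$. Apply stationary phase to $k_t(x-x')$, with $e^{-ikx'}$ included in the amplitude. The error is $O(K^Ct^{-1/2}\min(1,\jb{x'}t^{-1/2}))$. The leading term, integrated against $\bff(x')$, gives the stated main term. By the Cauchy--Schwarz inequality and \eqref{e:wt}, the error contributes $O(K^Ct^{-1/2-b/2}\|g\|_{H^{1/2+b}})$.
\end{proof}

\begin{lemma}\label{l:src}
For an interval $I\subset[0,\infty)$, let $\|\bF\|_I=\|\jb{t}^{\sigma-\ka}\jb{x}^2\bF\|_{L^2(I,H^3)}$. Then
$$
\Big\|\int_I\ce(t)^*\bF\,dt\Big\|_{H^\tau}\lesssim\|\bF\|_I .
$$
\end{lemma}

\begin{proof}
Since $\tau<\sigma-\ka$, it suffices to prove the bound $O(S^\tau)$ when $\jb{t}\sim S$ on $I$ and $\|\jb{x}^2\bF\|_{L^2(I,H^3)}=1$. The integral $h$ has components $c\,\be_\iota^T\tilde\bF(\iota\cosh y,\iota\sinh y)$, where $\tilde\bF(\la,k)$ is the space-time Fourier transform of $1_I\bF$. The function
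$$
\sup_k\jb{k}^3\big(|\tilde\bF|+|\p_k\tilde\bF|+S^{-1}|\p_\la\tilde\bF|\big)
$$
is $O(1)$ in $L^2_\la$ and $O(S^{1/2})$ in $L^\infty_\la$. Split $h$ smoothly into pieces $h_q$ supported in $|y|\sim q$, with $q\in[S^{-1/2},1]$ dyadic. The first piece includes $|y|\le S^{-1/2}$ and the last includes $|y|\ge1$. Then $\|h_q\|\lesssim q^{-1/2}$ and $\|\p_yh_q\|\lesssim Sq\cdot q^{-1/2}$. Therefore $\|h\|_{H^\tau}\lesssim\sum_qq^{-1/2}(Sq)^\tau\lesssim S^\tau$.
\end{proof}

\subsection{Localization of free waves}

We repeatedly use non-stationary phase in the following form. Suppose that the first derivative of the phase is at least $p$ in absolute value, that its higher derivatives are $O(q)$, and that the amplitude is smooth on the scale $d\le1$. Then each integration by parts gains the factor
\begin{equation}\label{e:ns}
(pd)^{-1}+qp^{-2}.
\end{equation}
A quantity is called \emph{negligible} if it is $O(R^{-10})$ or $O(S^{-10})$, whichever large parameter is in use, times the natural product of norms. This is the case whenever \eqref{e:ns} is a negative power of that parameter. Let $\Lambda_K$ be multiplication by $\chi(K^{-1}\cosh y)$.

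The first lemma says that a wave with $\xi>0$ which is on the right of the origin has always been there.

\begin{lemma}\label{l:back}
Let $R$ be large, $0\le t'\le t\le R^{1.6}$, $K=R^\ka$ and $\ell=R^{0.9}$. Then the operator $1_{x\ge\ell}\,\ce(t)T_R\Lambda_K\ce(t')^*\,1_{x'\le\ell/2}$ is negligible on $L^2$.
\end{lemma}

\begin{proof}
Use a smooth partition of unity in $y$ on the scale $R^{-0.8}$. Up to a negligible error, $T_R$ couples only neighboring intervals, with center $y_0$ say. Write $T_R$ as an integral over $\xi\in[R/2,2R]$ and apply \eqref{e:ns} to the two remaining integrals in the rapidity. The kernel is negligible, with rapid decay for large $|x|$ and $|x'|$, unless
$$
x\cosh y_0-t\sinh y_0=\xi+O(R^{0.85}),\qquad x'\cosh y_0-t'\sinh y_0=\xi+O(R^{0.85}).
$$
These relations give
$$
x'=\frac{t'}tx+\Big(1-\frac{t'}t\Big)\frac\xi{\cosh y_0}+O(R^{0.85})\ge\ell-O(R^{0.85}),
$$
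which is incompatible with $x'\le\ell/2$.
\end{proof}

A \emph{cutoff of type $(S,X)$}, where $S\ge2$ and $S^{1/2}\le X\le16S$, is a function
$$
\zeta(t,x)=\chi_1(t/S)\chi(x/2t)\psi(x/X),
$$
with $\psi$ from a fixed finite set of smooth functions such that $\psi'$ has compact support. The second lemma says that two waves with small $|\xi|$ do not change the size or the sign of $\xi$ for a third wave.

\begin{lemma}\label{l:four}
Let $S$ be large, $(S/2)^{0.64}\le R\le S^{1+\ka}$, and
\begin{equation}\label{e:scales}
K=S^\ka,\qquad R'=RS^{-0.01},\qquad L=S^{0.735}.
\end{equation}
Let $g^1,\dots,g^4$ be profiles of norm at most one, supported in $\cosh y\le2K$. Assume that, up to negligible errors, the spectra of $g^1,g^2$ lie in $[-3R',3R']$, that of $g^4$ lies in $[R/3,3R]$, and that of $g^3$ avoids $[R/4,4R]$. Let $\zeta$ be a cutoff of type $(S,X)$, let $\eta(t)$ be a smooth bump function on the scale $L$, and let $\mathcal Q$ be a real quadrilinear form on $\C^2$. Then
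$$
\iint\eta\zeta\,\mathcal Q(\ce g^1,\ce g^2,\ce g^3,\ce g^4)\,dx\,dt
$$
is negligible.
\end{lemma}

\begin{proof}
If $|x|\ge(1-K^{-2}/100)t$ and $\cosh y\leq2K$, the right side of \eqref{e:xi} has size at least $cSK^{-2}\gg R'$. So $\ce g^1$ is negligible there. We may therefore write $(t,x)=\rho(\cosh\theta,\sinh\theta)$ and insert a cutoff to $\cosh\theta\lesssim K$. Then $S/K\lesssim\rho\le2S$, and
$$
\ce(t)g(x)=\frac{e^{\theta\sigma_3/2}}{\sqrt{4\pi}}\sum_\iota\int e^{-i\iota\rho\cosh z}\be_\iota(z)g_\iota(\theta+z)\,dz .
$$
A cutoff to $\cosh z\lesssim K^2$ can be inserted freely. Expand $\mathcal Q$ into monomials in the components and their conjugates, and insert the Fourier representations of the $g^j$. We obtain integrals in $(\rho,\theta,z_1,\dots,z_4)$ with phases
$$
\Psi=\sum_{j=1}^4\epsilon_j\big(\rho\cosh z_j+\xi_j(z_j+\theta)\big),\qquad\epsilon_j=\pm1 .
$$
Since $\p_\theta=Z$ and $\rho\p_\rho=t\p_t+x\p_x$, a derivative of the amplitude costs $O(S^{1/2})$ in $\theta$ and $O(K/L)$ in $\rho$. The phase is linear in each of these two variables.

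If $\epsilon_3=-\epsilon_4$ or $|\xi_3|\ge4R$, then $|\p_\theta\Psi|\gtrsim R+|\xi_3|\gg S^{1/2}$. Integration by parts in $\theta$ finishes the proof in this case.

Otherwise $\epsilon_3=\epsilon_4$. Since $|\p_{z_j}\Psi|=|\rho\sinh z_j+\xi_j|$ and $R'\gtrsim S^{0.63}$, the rule \eqref{e:ns} allows us to insert cutoffs, independent of $\rho$, to the region
$$
|\sinh z_1|+|\sinh z_2|\lesssim KR'/S,\qquad|\sinh z_4|\ge R/(20S).
$$
There
$$
|\p_\rho\Psi|\ge(\cosh z_4-1)-(\cosh z_1-1)-(\cosh z_2-1)\gtrsim K^{-1}(R/S)^2\gtrsim S^{-0.72-\ka}.
$$
Each integration by parts in $\rho$ gains $S^{-0.015+2\ka}$.
\end{proof}

\section{Nonlinear estimates}

\subsection{Bootstrap assumptions}

Let $\bu$ be as in Theorem \ref{t:main}. Then $|z(0)-z_0|+\|\bY(0)\|_{n,s_0}\lesssim\ve$, and $|z(t)|\lesssim\ve_0$ by conservation of $\|\bu\|$. Define $g(t)=\ce(t)^*\bY(t)$. By \eqref{e:Y},
\begin{equation}\label{e:g}
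i\p_tg=\ce(t)^*(\bN(\bY)+\bF),\qquad\bF=V\bY+\bF_0 .
\end{equation}
Applying \eqref{e:triv} to dyadic pieces of $\bY(0)$, whose $H^1$ norms we estimate by interpolation, we get $\|g(0)\|_{H^{s_1}}\lesssim\ve$. In the same way, $g(t)$ is continuous in $H^{s_1}$.

Let $\ve_1=C_*\ve$, with $C_*$ large, and assume that on $[0,T]$, $T\geq1$,
\begin{equation}\label{e:boot}
\|\bY\|_{LE}\le\ve_1,\qquad\|\cosh^2y\,g(t)\|_{L^\infty}\le\ve_1,\qquad\|g(t)\|_B+\|\bY(t)\|_{H^n}\le\ve_1\jb{t}^\ka .
\end{equation}
All times below lie in $[0,T]$, and all sources are set to zero afterwards. We shall prove \eqref{e:boot} with $C\ve'$ in place of $\ve_1$, where
$$
\ve'=\ve+(\ve_0+\ve_1)\ve_1 .
$$
Implicit constants are independent of $T$ and $C_*$, provided that $\ve_0$ is small enough.

By \eqref{e:interp} we have $\|g(t)\|_*\lesssim\ve_1\jb{t}^\ka$. Lemma \ref{l:asym} gives, for $t'\sim t\geq1$ and all $R\ge1$,
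\begin{equation}\label{e:decay}
\|\bY(t)\|_{L^\infty}+\|\ce(t)M_Rg(t')\|_{L^\infty}\lesssim\ve_1\jb{t}^{-1/2}.
\end{equation}
For $\bY$ this also holds for $t\le1$. Moreover, $\|\bY(t)\|\lesssim\ve_1$.

We now use \eqref{e:kato}, \eqref{e:P0}, \eqref{e:mod}, the bound $\|\bN(\bY)\|_{H^n}\lesssim\ve_1^2\jb{t}^{-1}\|\bY\|_{H^n}$, and Gronwall's inequality. The term $\bF_0$ is absorbed by the left side, and we get
\begin{equation}\label{e:Hn}
\|\bY(t)\|_{H^n}+\|\jb{x}^{-\alpha}\bY\|_{L^2([0,t],H^n)}\lesssim\ve\jb{t}^{C\ve_1^2}\le\ve\jb{t}^\ka .
\end{equation}
In particular, at times $t\lesssim S$ the rapidities $\cosh y\ge S^\ka$ contribute negligibly to the profiles of $\bY$, $\bF$, and the nonlinear terms. Interpolating \eqref{e:Hn} with the $LE$ norm on dyadic time intervals gives
\begin{equation}\label{e:F}
\|\jb{t}^{\sigma-\ka}\jb{x}^{-\alpha}\bY\|_{L^2_tH^3}+\|\bF\|_{[0,T]}\lesssim\ve+\|\bY\|_{LE}\lesssim\ve_1 .
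\end{equation}
Consequently
\begin{equation}\label{e:dtg}
\|\p_tg\|_{L^2([S/2,2S]\times\R)}\lesssim\ve_1S^{-1/2}.
\end{equation}

The radiation is smaller near the origin. By \eqref{e:F}, \eqref{e:Y} and Sobolev embedding in time, $|\bY(t,0)|\lesssim\ve_1\jb{t}^{-\sigma+\ka}$. The vectors $\be_\pm(0)$ are orthogonal, so Lemma \ref{l:asym} gives $|g(t,0)|\lesssim\ve_1t^{-b/2+\ka}$. Since $g(t)$ is H\"older continuous, a second application of the lemma yields
\begin{equation}\label{e:van}
|\bY|+|\ce(t)M_Rg(t)|\lesssim\ve_1S^{-1/2+\ka}(X/S)^b
\end{equation}
for $t\sim S$, $|x|\lesssim X$, $S^{1/2}\le X\le S^{0.7}$ and $R\gtrsim S^{1/2}$.

Finally, we split the nonlinearity. For dyadic $S\ge2$, let $\zeta_S=\chi_1(t/S)\chi(x/2t)$, and write
$$
\bN(\bY)=\sum_S\zeta_S\bN_3(\bY)+\bG_{\rm e}.
$$
The term $\bG_{\rm e}$ consists of the quintic and higher terms, and of cubic terms supported in $t\le2$ or in $|x|\ge2t$. We have
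$$
\p_t|\bY|^2+\p_x(\bar\bY\cdot\sigma_3\bY)=2\,{\rm Im}(\bar\bY\cdot\bF_0).
$$
Integration outside a light cone gives $\|\bY(t)\|_{L^2(|x|\ge X+t)}\lesssim\ve_1X^{-s_0}$ for $X\geq1$. By interpolation with \eqref{e:Hn}, the $H^1$ norm of $\bN(\bY)$ on $|x|\ge X\ge2t$ is $O(\ve_1^3X^{-3s_0+C\ka})$. The higher-order terms are $O(\ve_1^3\jb{t}^{-2+\ka})$ in $H^1$. Applying \eqref{e:triv} to dyadic pieces, we conclude that
\begin{equation}\label{e:ext}
\|\ce(t)^*\bG_{\rm e}\|_{H^{s_1}}+\|(\jb{t}+|x|)^{s_1}\bG_{\rm e}\|\lesssim\ve_1^3\jb{t}^{-1-a}.
\end{equation}

\subsection{The weaker weighted estimate}

For a cutoff $\zeta$ of type $(S,X)$ and an interval $I\subset[S/2,2S]$, let
\begin{equation}\label{e:h}
h=\int_I\ce(t)^*\zeta\bN_3(\bY)\,dt .
\end{equation}

\begin{lemma}\label{l:split}
Let $R\ge1$ and $\bY_R=\ce(t)M_Rg(t)$. Suppose that $|\bY|+|\bY_R|\le\mathcal A$ on the support of $\zeta$ for $t\in I$. Write $h=h_1+h_2$, where $h_2$ is \eqref{e:h} with $\bY_R$ in place of $\bY$. Then
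\begin{align*}
\|h_1\|&\lesssim\ve_1\mathcal A^2|I|S^\ka R^{-\tau},\\
\|h_2\|_{H^1}&\lesssim\mathcal A^2|I|\big(\ve_1S^\ka R^{1-\tau}+\mathcal ASX^{-1/2}\big)+\ve_1\mathcal A^2S .
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from $\|\bY-\bY_R\|\lesssim\ve_1S^\ka R^{-\tau}$. For the second we use \eqref{e:boost}. Since $|x|\lesssim S$ on the support of $\zeta$, the boundary terms are $O(\ve_1\mathcal A^2S)$. We have $|Z\zeta|\lesssim1+(S/X)1_{|x|\lesssim X}$, which produces the term $\mathcal A^3|I|SX^{-1/2}$. Finally,
$$
Z\bY_R=\ce\p_yM_Rg+\tfrac12\sigma_3\bY_R+x\,\ce M_R\p_tg .
$$
The first two terms are $O(\ve_1S^\ka R^{1-\tau})$ in $L^2$. By \eqref{e:dtg}, the last one is $O(\ve_1S)$ in $L^1_tL^2_x$ on the support of $\zeta$.
\end{proof}

Take $\zeta=\zeta_S$, $X=S$ and $\mathcal A=C\ve_1S^{-1/2}$. Together with \eqref{e:g}, \eqref{e:ext} and Lemma \ref{l:src}, the lemma shows that for $I=[t_1,t_2]\subset[S/2,2S]$,
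\begin{equation}\label{e:inc}
\|(1-M_R)(g(t_2)-g(t_1))\|\lesssim R^{-\tau}\big(\ve_1^3S^{\ka-1}|I|+\|\bF\|_I\big)+\ve_1^3R^{-1}.
\end{equation}
If instead we sum the nonlinear terms over $S$ and apply Lemma \ref{l:src} on $[0,t]$, we get
\begin{equation}\label{e:weak}
\|g(t)\|_B\lesssim\ve+\|\bF\|_{[0,T]}+\ve_1^3\jb{t}^\ka .
\end{equation}

\subsection{The stronger weighted estimate}

For dyadic $R\geq1$, define
$$
\mathcal I_R(t)=\|\ce(t)T_Rg(t)\|_{L^2(x\ge R^{0.9})}.
$$

\begin{lemma}\label{l:key}
Let $h$ be given by \eqref{e:h}, with $\zeta$ supported in $x\ge0$. If $R\ge\max(8,(S/2)^{0.64})$, then
$$
\|T_Rh\|\lesssim\ve_1^2\sum_{R/8\le\tilde R\le8R}\int_I\mathcal I_{\tilde R}(t)\frac{dt}t+\ve_1^3R^{-0.503}.
$$
\end{lemma}

\begin{proof}
If $R\ge S^{1+\ka}$ or $S$ is bounded, then \eqref{e:triv} with $r=n$ gives the bound $O(\ve_1^3R^{-1})$. Otherwise we use the scales \eqref{e:scales}. It then suffices to bound all errors by $\ve_1^3R^{-1/2}S^{-0.004}$.

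By duality, we estimate the integral of $\zeta\bN_3(\bY)$ against $\bw=\ce(t)\Lambda_KT_R^*g^0$, where $\|g^0\|=1$. The cutoff $\Lambda_K$ causes a negligible error. Write
$$
\bY=\bY_{\rm m}+\bY_{\rm r},\qquad\bY_{\rm m}=\ce(t)M_{R'}g(t),\qquad\|\bY_{\rm r}\|\lesssim\ve_1S^\ka R'^{-1/2}.
$$
By Lemma \ref{l:split} on the scale $R'$, the term $\bN_3(\bY_{\rm m})$ contributes at most
$$
CR^{-1}\|h_2\|_{H^1}\lesssim\ve_1^3R^{-1}\big(S^\ka R'^{1/2}+S^{1/4}\big)\lesssim\ve_1^3R^{-1/2}S^{-0.005+\ka}.
$$

\emph{Step 1: freezing the coefficients.} Take a smooth partition of unity $\eta_j(t)$ subordinate to intervals $I_j$ of length $L$ with bounded overlap. Choose $t_j\in I_j\cap I$ and put $\bY^j=\ce(t)M_{R'}g(t_j)$. By \eqref{e:decay},
$$
|\bN_3(\bY)-\bN_3(\bY_{\rm m})-\bN_3'(\bY^j)\bY_{\rm r}|\lesssim\ve_1S^{-1/2}\big(|\bY_{\rm r}|+|\bY_{\rm m}-\bY^j|\big)|\bY_{\rm r}| .
$$
By \eqref{e:dtg}, the function $\sum_j\eta_j|\bY_{\rm m}-\bY^j|$ is $O(\ve_1LS^{-1/2})$ in $L^2_{t,x}$. The free Strichartz estimate $\|e^{-itD}\bff\|_{L^4_tL^\infty_x}\lesssim\|\bff\|_{H^1}$ (see \cite[Section 7]{PS}) gives $\|\bw\|_{L^4_tL^\infty_x}\lesssim K$. By H\"older's inequality, this error contributes
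$$
\ve_1^3S^{1/4+C\ka}R'^{-1/2}\big(R'^{-1/2}+L/S\big)\lesssim\ve_1^3R^{-1/2}S^{-0.01+C\ka}.
$$
It remains to treat $\sum_j\eta_j\bN_3'(\bY^j)\bY_{\rm r}$, whose coefficient is $O(\ve_1^2/S)$. Split
$$
\bY_{\rm r}=\ce\tilde Tg+\ce g^\sharp,\qquad\tilde T=\sum_{R/8\le\tilde R\le8R}T_{\tilde R},\qquad g^\sharp=(1-M_{R'}-\tilde T)g .
$$

\emph{Step 2: the term $g^\sharp$.} Up to a negligible error, $g^\sharp=(1-\tilde T)(1-M_{R'})g$. We apply \eqref{e:inc} on the scale $R'$ and use $\sum_j\|\bF\|_{I_j}^2\lesssim\ve_1^2$. This gives
$$
\sum_j\int_{I_j\cap I}\|g^\sharp(t)-g^\sharp(t_j)\|^2dt\lesssim\ve_1^2S^{1+2\ka}R'^{-1}\big(L/S+R'^{-1}\big).
$$
So replacing $g^\sharp(t)$ by $g^\sharp(t_j)$ costs $O(\ve_1^3R^{-1/2}S^{-0.1})$. The intervals $I_j$ that contain an end point of $I$ contribute $O(\ve_1^3S^\ka R'^{-1/2}L/S)$. For all other $j$ we insert $\Lambda_K$ in the profiles, and the integral is negligible by Lemma \ref{l:four}.

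\emph{Step 3: the term $\tilde Tg$.} The region $x\ge\ell:=(8R)^{0.9}$ gives the first term in the statement. In the region $0\le x\le\ell$, the rapidities $|\sinh y|\le R/(10S)$ contribute negligibly to $\bw$, because the right side of \eqref{e:xi} is then less than $R/4$. For the other rapidities, Plancherel's theorem in $t$ bounds the squared $L^2_t$ norm at each point $x$ by $C\sup|\coth y|\lesssim1+S/R$. Therefore
$$
\|\bw\|_{L^2(I\times[0,\ell])}\lesssim\ell^{1/2}(1+S/R)^{1/2}.
$$
Since $\|\tilde Tg\|\lesssim\ve_1S^\ka R^{-1/2}$, this region contributes
$$
\ve_1^3S^\ka R^{-1/2}(\ell/S+\ell/R)^{1/2}\lesssim\ve_1^3R^{-1/2}S^{-0.03}.\qedhere
$$
\end{proof}

\begin{proposition}\label{p:in}
For all dyadic $R\geq1$,
$$
\mathcal I_R(t)\lesssim\ve_1\jb{t}^\ka\big(R^{-s_1}+\jb{t}^{0.64}R^{-3/2}\big).
$$
\end{proposition}

\begin{proof}
If $R\le\jb{t}^{0.64}$ or $R$ is bounded, this follows from \eqref{e:boot}. Otherwise we insert the integral form of \eqref{e:g} into the definition of $\mathcal I_R$. The data and $\bG_{\rm e}$ contribute $O(\ve_1R^{-s_1})$, by \eqref{e:ext}. The rapidities $\cosh y\geq R^\ka$ are negligible.

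By Lemma \ref{l:back}, the parts of the sources in $x\le R^{0.9}/2$ are negligible as well. This disposes of $\bF$, which is exponentially small elsewhere. It also allows us to multiply each $\zeta_S$ by a cutoff $\psi(x/S^{1/2})$ that vanishes for $x\le S^{1/2}$ and equals one for $x\geq2S^{1/2}$. We apply Lemma \ref{l:key} to each of the $O(\log R)$ values of $S$ and obtain
$$
\mathcal I_R(t)\lesssim\ve_1R^{-s_1}+\ve_1^2\sum_{R/8\le\tilde R\le8R}\int_0^t\mathcal I_{\tilde R}(t')\frac{dt'}{\jb{t'}}.
$$
The function $R^{-s_1}+\jb{t}^{0.64}R^{-3/2}$ increases with $t$ and changes by a bounded factor when $R$ is doubled. Let $J(t)$ be the supremum over $R$ of the ratio of $\mathcal I_R(t)$ to this function. It is finite because $g(t)\in H^{s_1}$, and
$$
J(t)\lesssim\ve_1\jb{t}^\ka+\ve_1^2\int_0^tJ(t')\frac{dt'}{\jb{t'}}.
$$
Gronwall's inequality completes the proof.
\end{proof}

Since $0.64/0.65<1-2.5a$, Lemma \ref{l:key} and Proposition \ref{p:in} imply
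\begin{equation}\label{e:strong}
\|T_Rh\|\lesssim\ve_1^3S^\ka R^{-s_1}\qquad\text{if }R\gtrsim S^{0.65}\text{ and }\zeta\text{ is supported in }x\ge0 .
\end{equation}
The reflection $(x,u,v)\mapsto(-x,v,u)$ preserves our assumptions, so the corresponding bound holds for $x\le0$ and negative $\xi$.

\section{Proof of the main theorem}

\subsection{Local decay}

We show that $\|\bY\|_{LE}\lesssim\ve'$. By \eqref{e:P0} it suffices to estimate
$$
P_c\bY=e^{-it\ch}P_c\bY(0)+\cg[\bF_0]+\cg[\bG_{\rm e}]+\sum_S\cg[\zeta_S\bN_3(\bY)] .
$$
The first two terms are $O(\ve')$ by Lemma \ref{l:LE} and \eqref{e:mod}. The third is $O(\ve_1^3)$ by Minkowski's inequality, \eqref{e:kato}, \eqref{e:LE2} and \eqref{e:ext}.

Put $X_0=S^{1/2+\ka}$ and split $\zeta_S$ according to
$$
1=\chi(x/X_0)+\sum_{\pm}\ \sum_{X=2X_0,4X_0,\dots}\chi_1(\pm x/X).
$$
Only $X\le16S$ occur. By \eqref{e:LE1} and \eqref{e:van}, the first piece contributes
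$$
CX_0^{1+2\sigma}S^{1/2}\,\ve_1^3S^{-3/2+3\ka}(X_0/S)^{3b}\lesssim\ve_1^3S^{a-3b/2+C\ka},
$$
which is summable in $S$. By symmetry, it remains to prove that
\begin{equation}\label{e:far}
\|\cg[\bG]\|_{LE}\lesssim\ve_1^3S^{-0.01a}\qquad\text{for}\quad\bG=\zeta_S\chi_1(x/X)\bN_3(\bY).
\end{equation}

The idea is to replace this source by initial data. Let $h=\int\ce(t)^*\bG\,dt$. Let $\nu(y)$ be a smooth function of $(S/X)\tanh y$ that equals $1$ for $\tanh y\le X/(80S)$ and $0$ for $\tanh y\ge X/(40S)$. Define
$$
\bw(t)=-i\int_{t'<t}\ce(t)(1-\nu)\ce(t')^*\bG\,dt'+i\int_{t'>t}\ce(t)\nu\,\ce(t')^*\bG\,dt' .
$$
Then $(i\p_t-D)\bw=\bG$ and $\bw(0)=i\ce(0)(\nu h)$. Hence
\begin{equation}\label{e:replace}
\cg[\bG]=P_c\bw-e^{-it\ch}P_c\bw(0)+\cg[V\bw] .
\end{equation}

In both integrals defining $\bw$, a ray starting from $(t',x')\in{\rm supp}\,\bG$ satisfies
$$
x'+(t-t')\tanh y\ge X(1+t/S)/200\qquad\text{for }t\ge0 .
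$$
Let $|x|\le X(1+t/S)/1000$, and integrate by parts in the momentum $k=\iota\sinh y$. The amplitudes are symbols of order zero in $k$, and the gain \eqref{e:ns} is
$$
O\Big(\frac{S^2}{X^2(S+t)}\Big)=O\big((S+t)^{-2\ka}\big).
$$
So $\bw$ is $O(\ve_1^3(S+t)^{-10})$ in this region. The region contains $|x|\leq c(S+t)^{1/2}$, and $\|\bw(t)\|\lesssim\ve_1^3$. Hence the first and third terms of \eqref{e:replace} are $O(\ve_1^3S^{-1})$ in $LE$. Since $s_2>2\sigma-\frac12$, the bounds \eqref{e:LE2} and \eqref{e:wt} reduce \eqref{e:far} to
\begin{equation}\label{e:nuh}
\|\nu h\|_{H^{s_2}}\lesssim\ve_1^3S^{-0.01a}.
\end{equation}

On the supports of $\nu$ and $\bG$ we have $x\cosh y-t\sinh y\ge\frac X4\cosh y$. By \eqref{e:ns}, the part of $\nu h$ with $\xi\le X/8$ is negligible in $H^1$. Moreover, $\nu$ is smooth on the scale $X/S\geq S^{2\ka}/X$. So multiplication by $\nu$ preserves the size and sign of $\xi$ in the range $|\xi|\gtrsim X$, up to negligible errors. It therefore suffices to bound $\sum_{R\gtrsim X}R^{s_2}\|T_Rh\|$.

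For $R\ge S^{0.65}$ we use \eqref{e:strong}. For $X\lesssim R\le S^{0.65}$ we use Lemma \ref{l:split} with $\mathcal A$ given by \eqref{e:van}. Since $S/X\le X\lesssim R$, it gives
\begin{align*}
\|T_Rh\|&\lesssim\ve_1^3S^{C\ka}(X/S)^{2b}\big(R^{-\tau}+R^{-1}(S/X)^{1/2-b}\big)\\
&\lesssim\ve_1^3S^{C\ka}(R/S)^{2b}R^{-1/2-b}\lesssim\ve_1^3R^{-1/2-2.04a}.
\end{align*}
In the last step we used $R^{1/0.65}\leq S\lesssim R^2$. The sum over $R$ is $O(\ve_1^3X^{-0.02a})$, which proves \eqref{e:nuh} and \eqref{e:far}.

There are $O(\log S)$ values of $X$ for each $S$, so $\|\bY\|_{LE}\lesssim\ve'$. Now \eqref{e:F}, \eqref{e:weak}, \eqref{e:Hn} and \eqref{e:interp} give
\begin{equation}\label{e:impr}
\|\bF\|_{[0,T]}\lesssim\ve',\qquad\|g(t)\|_B+\|\bY(t)\|_{H^n}+\|g(t)\|_*\lesssim\ve'\jb{t}^\ka .
\end{equation}

\subsection{The asymptotic equation}

We claim that for $2\le S\le t_1\le t_2\le2S$ and $\cosh y\le S^\ka$,
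\begin{equation}\label{e:ode}
g_\iota(t_2,y)-g_\iota(t_1,y)=-i\int_{t_1}^{t_2}\Gamma_\iota(y,g(t,y))g_\iota(t,y)\frac{dt}t+O(\ve'S^{-b^2/20}).
\end{equation}

Let $R=S^{b/10}$, and let $p_R$ be the kernel of $M_R$. By \eqref{e:impr}, $|g-M_Rg|\lesssim\ve'S^\ka R^{-b}$. So we may apply $M_R$ to \eqref{e:g}. The terms $\bF$ and $\bG_{\rm e}$ contribute $O(\ve'S^{-a+C\ka})$, by \eqref{e:impr} and \eqref{e:ext}.

The remaining term is the inner product of $\chi(x/2t)\bN_3(\bY)$ with the free wave whose profile is $p_R(y-\cdot)$ in the component $\iota$. We apply Lemma \ref{l:asym} to this wave and to $\bY$. Since $\|\bN_3(\bY)\|_{L^1}\lesssim\ve_1^3S^{-1/2}$, the errors are $O(\ve_1^3S^{-1-b/2+C\ka}R^{1+b})$. With $x=t\tanh\theta$ and $\rho=t/\cosh\theta$, the main term is
$$
\frac1{4t}\int p_R(y-\theta)\,e^{i\iota(\rho+\pi/4)}\be_\iota(\theta)^T\bN_3\Big(\sum_{\iota'}e^{-i\iota'(\rho+\pi/4)}g_{\iota'}(t,\theta)\be_{\iota'}(\theta)\Big)d\theta .
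$$
This is a sum of terms containing $e^{im\rho}$, with $m\in\{0,\pm2,\pm4\}$. The terms with $m=0$ give $t^{-1}\Gamma_\iota g_\iota$ at $y$, with an error $O(\ve_1^3S^{-1+C\ka}R^{-b})$. In the other terms we replace $g(t,\theta)$ by $M_Rg(t,y)$, with the same error, and integrate by parts in $t$. By \eqref{e:dtg}, $\int|\p_tM_Rg|\,dt\lesssim\ve_1R^{1/2}$. So these terms contribute $O(\ve_1^3S^{-1+C\ka}R^{1/2})$. This proves \eqref{e:ode}.

Let $t_y=\max(2,\cosh^{1/\ka}y)$. For $t\le t_y$, the bound \eqref{e:impr} and $m_0\ge3$ give $\cosh^2y\,|g(t,y)|\lesssim\ve'$. For $t\ge t_y$ we use that $\Gamma_\iota$ is real and $O(\ve_1^2)$. By \eqref{e:ode} and Gronwall's inequality on $[S,2S]$, the function
\begin{equation}\label{e:gauge}
g_\iota(t,y)\exp\Big(i\int_{t_y}^t\Gamma_\iota(y,g(t',y))\frac{dt'}{t'}\Big)
\end{equation}
varies by $O(\ve'S^{-b^2/20})$ on that interval. Since $\cosh^2y\le S^{2\ka}$, summation over $S=2^jt_y$ gives $\cosh^2y\,|g(t,y)|\lesssim\ve'$ for all $t\leq T$.

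\subsection{Conclusion}

All three bounds in \eqref{e:boot} now hold with $C\ve'$ in place of $\ve_1$. We choose $C_*$ large and then $\ve_0$ small, so that $C\ve'\le\ve_1/2$. By continuity, the solution is global and \eqref{e:boot} holds for all times. Together with \eqref{e:decay}, this proves (i).

By \eqref{e:mod}, $\int_t^\infty|w|\,dt'\lesssim\ve^2\jb{t}^{-1-2a}$. Hence $|z(t)|$ and $E(z(t))$ converge at this rate, which is integrable. Let $\omega_\infty$ be the limit of $E(z(t))$. The derivative of $e^{i\omega_\infty t}z(t)$ is bounded by $|w|+|E(z)-\omega_\infty|$, and (ii) follows.

The function \eqref{e:gauge} converges at the rate $t^{-b^2/20}$ for $\cosh y\le t^\ka$. So do $|g_\iota|$ and $\Gamma_\iota$, up to factors $t^{C\ka}$. Thus there is a continuous $A$ with $|A|\lesssim\ve\cosh^{-2}y$ such that
$$
g_\iota(t,y)=A_\iota(y)e^{-i\Gamma_\iota(y,A(y))\log t}+O(\ve t^{-b^2/30}),\qquad\cosh y\le t^\ka .
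$$
For $\cosh y\ge t^\ka$ we have $\cosh y\,(|g|+|A|)\lesssim\ve t^{-\ka}$. Lemma \ref{l:asym} now gives the expansion in (iii). Finally, $\|\bu\|^2=\|\bU\|^2+\|g\|^2$ by \eqref{e:P0}, and $\|g(t)\|\to\|A\|$ by dominated convergence. Theorem \ref{t:main} is proved.\qed

\section{Optimality of the weight}

\subsection{Proof of Theorem \ref{t:sharp}(a)}

We add to the trapped soliton a small free soliton that escapes to infinity.

\emph{Step 1: small traveling waves for $V=0$.} The substitution $(u,v)\mapsto(\bar u,-\bar v)$ replaces $W$ by $-W(\bar u,-\bar v)$ in the equations with $V=0$. So in this step we may assume that $W(1,1)>0$. A Lorentz boost with rapidity $y_0$ turns a standing wave for $\tilde W(u,v)=W(e^{y_0/2}u,e^{-y_0/2}v)$ into a wave for $W$ traveling with speed $c_0=\tanh y_0$. Fix $y_0>0$ so small that $\tilde W(1,1)>0$.

Put $m(\psi)=\tilde W(e^{i\psi},e^{-i\psi})$ and look for a standing wave of the form $e^{-i\Omega t}re^{i\theta}(e^{i\psi},e^{-i\psi})^T$. By homogeneity and gauge invariance, the equations reduce to
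$$
\psi'=\Omega+\cos2\psi-r^2m(\psi),\qquad r'/r=\sin2\psi+\tfrac14r^2m'(\psi),
$$
together with an equation giving $\theta'$ as $r^2$ times a smooth function of $\psi$. For small $\mu>0$ they are solved by
$$
\Omega=-\cos2\mu,\qquad\tan\psi=-\tan\mu\,\tanh(x\sin2\mu),\qquad r=\frac{2\sin\mu\,\cos\psi}{\sqrt{m(\psi)}\,\cosh(x\sin2\mu)}.
$$
Indeed, here $r^2m=2(\Omega+\cos2\psi)=-2\psi'$. After the boost and a translation by $x_0=10\mu^{-1}\log(1/\mu)$, we obtain a solution $\bSig$ of the equations with $V=0$ such that
$$
|\p_x^j\bSig|\lesssim_j\mu e^{-\mu|x-x_0-c_0t|},\qquad|\bSig(t,x_0+c_0t)|\gtrsim\mu .
$$
In particular, $\|\bSig(0)\|_{n,s}\lesssim\mu^{1/2-s}\log^s(1/\mu)$, which tends to zero with $\mu$.

\emph{Step 2: the linearized flow.} Let $\bU=\bU[e^{-iE(z_0)t}z_0]$, and let $\mathcal S(t,t')$ be the propagator of $i\p_t\br=\ch\br+\bN'(\bU)\br$. It preserves the form $(i\cdot,\cdot)$. The derivatives of $\bU$ with respect to $z_0$ are solutions. They are exponentially localized, grow at most linearly in time, and span the tangent space to the family of solitons.

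The symplectic complement of this space, defined as in \eqref{e:dec}, is therefore invariant. On it the flow is bounded in $H^n$, by \eqref{e:P0} and \eqref{e:kato}, if $z_0$ is small. Moreover, $|\frac d{dt}\|x\br\||\lesssim\|\br\|$. In the norm $\|\bff\|_\mu=\|\bff\|_{H^n}+\mu\|x\bff\|$ we thus have
\begin{equation}\label{e:lin}
\|\mathcal S(t,t')\bff\|_\mu\lesssim(1+\mu|t-t'|)\big(\|\bff\|_\mu+\jb{t-t'}\|e^{-c|x|}\bff\|\big).
\end{equation}

\emph{Step 3: the correction.} The function $\bu=\bU+\bSig+\br$ solves \eqref{e:nld} if
$$
\br(t)=\int_t^\infty\mathcal S(t,t')\,i\mathcal F(\br)(t')\,dt',
$$
where
$$
\mathcal F(\br)=V\bSig+\bN(\bU+\bSig+\br)-\bN(\bU)-\bN(\bSig)-\bN'(\bU)\br .
$$
Consider the ball $\|\br(t)\|_\mu\le\mu^7e^{-c_0\mu t}$, $t\geq0$. For small $\mu$, the functions $e^{-c|x|}\p_x^j\bSig$ are $O(\mu^{10}e^{-c_0\mu t})$. Hence $\|\mathcal F(0)\|_\mu\lesssim\mu^{10}e^{-c_0\mu t}$.

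On the ball, $\mathcal F$ has Lipschitz constant $O(\mu^2)$ with values in $\|\cdot\|_\mu$, and $O(\mu^7)$ with values in $\|e^{-c|x|}\cdot\|$. The time integrals of the two terms in \eqref{e:lin} cost $\mu^{-1}$ and $\mu^{-2}$ respectively. So the map is a contraction of the ball for small $\mu$.

The resulting solution satisfies $\|\bu(0)-\bU[z_0]\|_{n,s}\to0$ as $\mu\to0$. On the other hand, $|\bu(t,x_0+c_0t)|\gtrsim\mu$ for all $t\geq0$. The solitons $\bU[z]$ decay at infinity uniformly in $z$, and (a) follows.\qed

\subsection{Proof of Theorem \ref{t:sharp}(b)}

Suppose that the bound holds. Apply it to the data $\delta\bff$ and let $\delta\to0$ at a fixed time. We obtain
\begin{equation}\label{e:false}
|e^{-it\ch}\bff(x)|\le Ct^{-1/2}\|\bff\|_{n,1/2},\qquad x\ge t/2,\quad t\geq1 .
\end{equation}

Let $\varphi\in C_c^\infty((1,2))$ have integral one, and write $\hat\varphi(k)=\int e^{-ikx}\varphi\,dx$. Let $\sinh y_1=1$, and let $\psi\in C_c^\infty((0,\infty))$ satisfy $\psi(y_1)=1$. For integers $J\ge m\ge1$, take $\bff=\ce(0)g$ with
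$$
g_-=0,\qquad g_+(y)=\psi(y)\sum_{j=J+1}^{J+m}\hat\varphi\big(2^j(\sinh y-1)\big).
$$
Then $\bff$ is the convolution of $e^{ix}\sum_j2^{-j}\varphi(2^{-j}x)$ with a fixed Schwartz function. So $\|\bff\|_{n,1/2}\lesssim m^{1/2}$. We also have $g_+(y_1)=m$ and $\|g\|_*\lesssim2^{2J}$.

The free wave starts in $x\geq2^J$, up to rapidly decaying tails, and moves to the right with speed bounded below. By non-stationary phase and Duhamel's formula,
$$
\sup_{t\geq0}\|e^{-it\ch}\bff-e^{-itD}\bff\|_{H^1}\lesssim\int_0^\infty\|Ve^{-itD}\bff\|_{H^1}dt=O(2^{-lJ})\qquad\text{for every }l .
$$
Take $t=2^{5J/b}$ and $x=t\tanh y_1=t/\sqrt2$, with $J$ large. Lemma \ref{l:asym} gives $|e^{-it\ch}\bff(x)|\gtrsim mt^{-1/2}$. This contradicts \eqref{e:false} for large $m$.\qed

\end{document}
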